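# Weak distributive laws over the ultrafilter monad: a classification for all complete semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner showed that the Vietoris monad is the weak lifting of the power-set monad $X\mapsto 2^X$ along a weak distributive law over the ultrafilter monad $\beta$. We replace $2$ by an arbitrary complete semiring $R$ and classify all weak distributive laws of $X\mapsto R^X$ over $\beta$. We assume neither that $R$ is commutative or idempotent nor that the law is monotone. For each law we compute the weak lifting, the composite monad and the algebras. In particular, the multiset monad of $\mathbb N\cup\{\infty\}$ has exactly one such law, and the monad of $([0,\infty],+,\times)$ has none.

## 1. Introduction

A *weak distributive law* of a monad $S$ over the ultrafilter monad $(\beta,\eta,\mu)$ is a natural transformation $\delta\colon\beta S\Rightarrow S\beta$ satisfying Beck's axioms, except possibly $\delta\circ\eta S=S\eta$. We call $\delta$ *normalised* if this last axiom holds at the one-point set. By Manes' theorem, $\beta$-algebras are compact Hausdorff spaces. So $\delta$ induces a monad on these spaces, the *weak lifting* of $S$.

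### Previous results

Garner [1] proved that Barr's extension of $\beta$ to relations gives a weak distributive law of the power-set monad over $\beta$, and that its weak lifting is the Vietoris monad. He deduced Wyler's theorem that the Vietoris algebras are the continuous lattices. Goncharov, Hofmann, Nora, Schröder and Wild [3] proved that $\beta$ has only one functorial extension to relations, so Garner's law is unique.

For a commutative quantale, Hofmann [4] extends $\beta$ to quantale-valued relations, given a $\beta$-algebra structure on the quantale that satisfies the axioms of a strict topological theory. In Garner's language this is a sufficient condition for a weak distributive law. Related enriched Vietoris monads appear in [5]. Lai and Tholen [6] give *lax* distributive laws for completely distributive quantales.

Monads of lattice-valued possibility measures and their algebras were studied by Nykyforchyn and Repovš [7]. Reggio [8] studied semiring-valued measures on Stone spaces and represented them by densities when the semiring is profinite and idempotent.

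### Definitions

A *complete semiring* is a semiring $R$ with sums $\sum$ of all set-indexed families. These sums extend the finite ones, satisfy $\sum_{b\in E}a_b=\sum_{i\in I}\sum_{p(b)=i}a_b$ for every map $p\colon E\to I$, and are preserved by multiplication on either side. Unital quantales are examples, with $\sum=\bigvee$.

The monad $S_R$ has $S_RX=R^X$. It acts on maps by summing over fibres. Its unit sends a point to its indicator function, and its multiplication is $\Phi\mapsto\sum_\varphi\Phi(\varphi)\varphi$. Thus $S_2$ is the power-set monad.

Call a compact Hausdorff topological semiring $K$ *summable* if the sequence $1,\,1+1,\,1+1+1,\dots$ converges. We always denote its limit by $t$. A *compact $K$-module* is a compact Hausdorff left $K$-semimodule $M$ whose addition and action are jointly continuous.

Write $a\le b$ if $a+c=b$ for some $c\in M$. Lemma 1 shows that this is a partial order and that $tM$ is a complete lattice. It also shows that every family in $M$ has a sum $\bigoplus_i a_i$, the limit of its finite partial sums. We use the following terms.

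- $M$ is *Lawson* if $(tM)^{\mathrm{op}}$ is a continuous lattice and $tM$ carries the Lawson topology of that lattice.
- An element $a$ *absorbs* $c$ if $a+c=a$.
- A *cluster point* of a family $(a_i)_{i\in I}$ is its limit along a nonprincipal ultrafilter on $I$. The family is *self-absorbing* if each cluster point is absorbed by some $a_i$.
- A function $\varphi\colon X\to K$ on a compact Hausdorff space is *closed* if $\varphi(a)$ absorbs $\lim_U\varphi$ whenever a nonprincipal ultrafilter $U$ converges to $a$.

For $K=2$, the closed functions are the indicator functions of closed sets.

**Definition.** An *admissible pair* $(e,\tau)$ for $R$ consists of an idempotent endomorphism $e$ of the semiring $(R,+,\cdot,0,1)$ and a topology $\tau$ on $K=e(R)$ such that:

- **(A1)** $K$ is a summable semiring and is Lawson as a module over itself;
- **(A2)** $e(\sum_i a_i)=\bigoplus_i e(a_i)$ for every family in $R$;
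- **(A3)** $\sum_i a_i\in K$ for every self-absorbing family in $K$.

### Results

**Theorem A.** For every complete semiring $R$, weak distributive laws of $S_R$ over $\beta$ correspond bijectively to admissible pairs. The law belonging to $(e,\tau)$ is
$$\delta_X(\mathbf F)(x)=\bigwedge_{B\in x}\ \lim_{\varphi\to\mathbf F}\ e\Big(\sum_{b\in B}\varphi(b)\Big)\qquad(\mathbf F\in\beta(R^X),\ x\in\beta X),\tag{1}$$
with the infimum and the limit taken in $K$. It is normalised exactly when $e=\mathrm{id}$. If $R\ne0$, it is never a distributive law in Beck's sense.

**Theorem B.** Let $(e,\tau)$ be admissible and let $K=e(R)$.

1. The weak lifting $V_K$ sends a compact Hausdorff space $X$ to the set of closed functions $X\to K$. Its action on maps, unit and multiplication are given by the formulas for $S_R$. An ultrafilter $\mathbf F$ on $V_KX$ converges to
$$a\longmapsto\bigwedge_{N}\ \lim_{\varphi\to\mathbf F}\ \bigoplus_{b\in N}\varphi(b),$$
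where $N$ runs over the neighbourhoods of $a$.
2. The composite monad sends a set $X$ to the set of finitely additive $K$-valued measures on the power set of $X$.
3. The category of $V_K$-algebras is isomorphic to the category of Lawson $K$-modules and continuous linear maps.

**Corollary C.** Let $Q$ be a unital quantale. Then $S_Q$ has a normalised weak distributive law over $\beta$ if and only if $Q^{\mathrm{op}}$ is a continuous lattice and multiplication is jointly continuous for its Lawson topology. The normalised law is then unique. Its weak lifting is the monad of upper semicontinuous $Q$-valued functions.

**Corollary D.** For $R=\mathbb N\cup\{\infty\}$ there is exactly one weak distributive law of $S_R$ over $\beta$. Its weak lifting sends $X$ to the space of multisets on $X$ that have multiplicity $\infty$ at every accumulation point of their support. For $R=([0,\infty],+,\times)$ there is no weak distributive law.

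The case $R=2$ recovers Garner's theorem, the uniqueness of his law, and Wyler's theorem. For quantales, our construction (2) is Hofmann's formula, so the existence part of Corollary C overlaps with [4]. The idempotent case of Theorem B overlaps with [5, 7, 8].

The new contributions are the classification itself, including the necessity of the conditions for quantales, and the construction and description of the laws for non-idempotent semirings. For such semirings, Barr's and Hofmann's formula must be corrected by a multiplicity, equal to $1$ or $t$. We show that this correction is forced.

### Notation and quoted facts

For $B\subseteq E$, put $B^\#=\{W\in\beta E:B\in W\}$. If $\varphi$ maps a set $E$ to a compact Hausdorff space, then $\widehat\varphi(W)=\lim_W\varphi$ is its continuous extension to $\beta E$.

The Kleisli morphisms $X\rightsquigarrow Y$ of $S_R$ are matrices $r\colon X\times Y\to R$. We compose them in diagrammatic order, so $(rs)(a,c)=\sum_b r(a,b)s(b,c)$. A map $f$ has a graph $f_*$, with entries $0$ and $1$, and $f^*$ denotes its transpose.

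We use four facts from [1, Propositions 11, 13, 23 and Lemma 14].

- **(G1)** Weak distributive laws correspond bijectively to *weak extensions*. These are endofunctors $T$ of the Kleisli category with $TX=\beta X$ and $T(f_*)=(\beta f)_*$, such that $(TTr)(\mu_Y)_*=(\mu_X)_*(Tr)$ for all $r\colon X\rightsquigarrow Y$. The component $\delta_X$ is $T$ applied to the evaluation matrix $R^X\rightsquigarrow X$.
- **(G2)** Let $X$ be compact Hausdorff with convergence map $\alpha\colon\beta X\to X$, and put $h=S_R\alpha\circ\delta_X$. The weak lifting sends $X$ to the set of fixed points of $h\circ\eta$, with convergence map $h$. The rest of its structure is restricted from $S_R$.
- **(G3)** The algebras of the weak lifting are the sets with a $\beta$-algebra structure $\alpha$ and an $S_R$-algebra structure $s$ such that $\alpha\circ\beta s=s\circ S_R\alpha\circ\delta$. Their morphisms are the maps preserving both structures.
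- **(G4)** A complete lattice with a compact Hausdorff topology is a continuous lattice with its Lawson topology if and only if $\bigvee_{A\in\mathcal F}\bigwedge A=\bigwedge\bigcap_{A\in\mathcal F}\overline A$ for every filter $\mathcal F$ of subsets.

## 2. Ultralimits of sums

In this section $K$ is a summable semiring and $M$ is a compact $K$-module. Taking limits gives $t+1=t+t=t^2=t$.

**Lemma 1.**

(a) The relation $\le$ is a closed partial order, and the operations are monotone. Increasing nets converge to their suprema and decreasing nets to their infima.

(b) Every family has a sum $\bigoplus$, which is both the limit and the supremum of its finite partial sums. These sums can be regrouped arbitrarily, and the action preserves them in each variable.

(c) The set $tM$ is the closed set of additive idempotents. It is a complete lattice whose joins are the sums $\bigoplus$. Also $a\le ta$ for all $a$.

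(d) The elements absorbed by $a$ form a closed down-set, stable under $\bigoplus$ and under multiplication by $t$. This set grows with $a$, and it has a largest element $u(a)$, which lies in $tM$.

(e) The sum of a family absorbs each of its cluster points.

*Proof.* If $a+c=a$, then $a+nc=a$ for all $n$, so $a+tc=a$.

(a) Suppose $b=a+c$ and $a=b+d$. Then $a$ absorbs $c+d$, so $a=a+tc+td$. Since $tc+c=tc$, we get $b=a+c=a$. The order is closed because it is a continuous image of $M\times M$. Monotonicity of the operations is clear. Any limit of a subnet of an increasing net is a least upper bound of the net, so by compactness the net converges to its supremum. Decreasing nets are treated dually.

(b) By (a) and continuity, the operations preserve directed suprema. The claims follow by passing to suprema of finite sums.

(c) If $a+a=a$, then $na=a$ for $n\geq1$, so $ta=a$. Conversely, $ta$ is idempotent and $a+ta=ta$. A sum of idempotents is idempotent, and it lies below every idempotent upper bound of its terms.

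(d) The set in question is $\{c:a+c\le a\}$, a closed submonoid and down-set. It is stable under $t$ by the first line of the proof, and it clearly grows with $a$. The sum $u$ of all its elements is its largest element, and $u\le tu\le u$.

(e) Let $s=\bigoplus a_i$ and let $F$ be a finite set of indices. For $j\notin F$ we have $\bigoplus_{i\in F}a_i+a_j\le s$. So $\bigoplus_{i\in F}a_i+c\le s$ for every cluster point $c$. Letting $F$ grow gives $s+c\le s$. ∎

By the dual of (G4), $M$ is Lawson if and only if
$$\bigwedge_{B\in\mathcal B}\ \bigvee_{d\in B}\psi(d)=\bigvee_{W\in\beta D,\ W\supseteq\mathcal B}\widehat\psi(W)\tag{L}$$
for every set $D$, filter $\mathcal B$ on $D$, and map $\psi\colon D\to tM$. For the improper filter both sides are $0$. The inequality $\ge$ always holds, because the order is closed.

Let $p\colon E\to I$ be a map. Call $W\in\beta E$ *thin* if $p$ is injective on some member of $W$, and *thick* otherwise. Define
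$$m_p(W)=\begin{cases}1&\text{if $W$ is thin,}\\ t&\text{if $W$ is thick.}\end{cases}$$
For the map $E\to1$, thin means principal. For $U\in\beta I$, let $Z(p,U)$ be the compact space $(\beta p)^{-1}(U)$.

**Lemma 2.** The thin points of $Z(p,U)$ are dense in it, and they are exactly its isolated points.

*Proof.* The sets $[B]=B^\#\cap Z(p,U)$ form a basis, and $[B]\neq\emptyset$ if and only if $p(B)\in U$. If $p$ is injective on $B$, then $[B]$ has at most one point, so thin points are isolated. Every $B$ has a subset with the same image on which $p$ is injective, so thin points are dense. A dense set contains all isolated points. ∎

**Proposition 3 (sum rule).** Let $\sigma$ assign an element of $M$ to every family in $M$. Assume that $\sigma$ extends finite sums, and that $\sigma(\varphi\circ j)\le\sigma(\varphi)$ whenever $j$ is injective. The following are equivalent.

(i) $\sigma=\bigoplus$ and $M$ is Lawson.

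(ii) For all $p\colon E\to I$, $U\in\beta I$ and $\varphi\colon E\to M$,
$$\lim_{i\to U}\sigma\big(\varphi|_{p^{-1}(i)}\big)=\sigma\Big(\big(m_p(W)\,\widehat\varphi(W)\big)_{W\in Z(p,U)}\Big).\tag{S}$$

*Proof.* (i)⇒(ii). Write $Z=Z(p,U)$, let $Z_0$ be its set of thin points, and put $s=\bigoplus_{W\in Z_0}\widehat\varphi(W)$. If $W\in Z$ is thick, then by Lemma 2, $\widehat\varphi(W)$ is a cluster point of the family $\widehat\varphi|_{Z_0}$. So $s$ absorbs $t\widehat\varphi(W)$, by Lemma 1(d),(e). The right side of (S) is therefore $s$.

For $B\subseteq E$ put
$$\lambda(B)=\lim_{i\to U}\ \bigoplus_{b\in B,\ p(b)=i}\varphi(b).$$
This is finitely additive and vanishes when $[B]=\emptyset$. If $B\in W\in Z$ and $p$ is injective on $B$, then $\lambda(B)=\widehat\varphi(W)$. We must show that $\lambda(E)=s$.

For a finite set $F\subseteq Z_0$, choose pairwise disjoint sets $B_W\in W$ $(W\in F)$ on which $p$ is injective. Then $\bigoplus_F\widehat\varphi\le\lambda(E)$. Hence $s\le\lambda(E)$.

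Let $\mathcal B$ be the filter of those $B\subseteq E$ for which $Z\setminus[B]$ is a finite subset of $Z_0$. Given $B\in\mathcal B$, take $F=Z\setminus[B]$ above. Then $\lambda$ vanishes on the complement of $B\cup\bigcup_{W\in F}B_W$, so
$$\lambda(E)\le s+\lambda(B)\le s+\bigvee_{b\in B}t\varphi(b).$$
By (L) and continuity of addition, $\lambda(E)\le s+\bigvee_{W\supseteq\mathcal B}t\widehat\varphi(W)$.

An ultrafilter $W\supseteq\mathcal B$ lies in $Z$, because $p^{-1}(A)\in\mathcal B$ for $A\in U$. It is thick, because $\mathcal B$ contains the complement of every set on which $p$ is injective. So $s$ absorbs the last join, and $\lambda(E)\le s$.

(ii)⇒(i). Let $\varphi\colon I\to M$. Let $J$ be the set of finite subsets of $I$, and choose $V\in\beta J$ containing each set $\{F:i\in F\}$. Let $E=\{(F,i):i\in F\}$, with projections $p$ to $J$ and $g$ to $I$. The partial sections $F\mapsto(F,i)$ carry $V$ to distinct thin points $W_i\in Z(p,V)$.

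For $U\in\beta I$, put $W_U=\lim_{i\to U}W_i$. Then $\beta g(W_U)=U$, and $W_U$ is isolated in $Z(p,V)$ exactly when $U$ is principal. So the family on the right of (S) for $I\to1$ and $\varphi$ is a subfamily of the one for $p$, $V$ and $\varphi g$. The corresponding left sides are $\sigma(\varphi)$ and $\bigoplus\varphi$. Hence $\sigma(\varphi)\le\bigoplus\varphi$. The reverse inequality holds because $\sigma(\varphi)$ bounds all finite partial sums.

Now take $D,\mathcal B,\psi$ as in (L). Let $p$ be the projection $\{(B,d):d\in B\in\mathcal B\}\to\mathcal B$. Choose an ultrafilter $U$ on $\mathcal B$ containing each set $\{B:B\subseteq B_0\}$ with $B_0\in\mathcal B$. Apply (S) to $(B,d)\mapsto\psi(d)$. Its left side is the left side of (L). Every point of $Z(p,U)$ projects to an ultrafilter on $D$ containing $\mathcal B$. This gives $\le$ in (L). ∎

## 3. Closed functions

Now assume that $K$ is Lawson. For $f\colon X\to X'$ and $\varphi\colon X\to K$, write $f_!\varphi(a')=\bigoplus_{f(a)=a'}\varphi(a)$.

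**Lemma 4.** Let $X$ be compact Hausdorff and let $\varphi\colon X\to K$.

(a) If $\varphi$ is closed and $(F_j)$ is a filtered family of closed sets with intersection $F$, then $\bigoplus_F\varphi=\bigwedge_j\bigoplus_{F_j}\varphi$.

(b) $\varphi$ is closed if and only if $\varphi(a)=\bigwedge_N\bigoplus_N\varphi$ for all $a$, where $N$ runs over the neighbourhoods of $a$.

(c) If $\varphi$ is closed and $f$ is a continuous map to a compact Hausdorff space, then $f_!\varphi$ is closed.

(d) The restriction of a closed function to a closed set is a self-absorbing family.

*Proof.* (a) We have
$$\bigoplus_F\varphi\le\bigoplus_{F_j}\varphi\le\bigoplus_F\varphi+\bigvee_{b\in F_j\setminus F}t\varphi(b).$$
An ultrafilter $U$ containing every $F_j\setminus F$ converges to a point of $F$ and is nonprincipal. So $\bigoplus_F\varphi$ absorbs $t\widehat\varphi(U)$. Now take the infimum over $j$ and apply (L).

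(b) If $\varphi$ is closed, apply (a) to the closed neighbourhoods of $a$. Conversely, let a nonprincipal $U$ converge to $a$. For $b\in N\setminus\{a\}$ we have $\varphi(a)+\varphi(b)\le\bigoplus_N\varphi$. So $\varphi(a)+\widehat\varphi(U)\le\bigwedge_N\bigoplus_N\varphi=\varphi(a)$.

(c) Apply (a) to the preimages of the closed neighbourhoods of a point, and use (b).

(d) An ultrafilter containing a closed set converges to a point of that set. ∎

By (b), a closed function on $\beta Y$ is determined by its sums over the sets $B^\#$.

## 4. From admissible pairs to laws

Let $(e,\tau)$ be admissible. By (A2), (A3) and Lemma 4(d), the sums $\sum$ and $\bigoplus$ agree on the restriction of any closed function to a closed set.

For $r\colon X\rightsquigarrow Y$, let $p$ and $q$ be the projections of $X\times Y$ to $X$ and $Y$. Define
$$Tr(x,y)=\sum_{W\in Z(p,x),\ \beta q(W)=y}m_p(W)\,\widehat{er}(W).\tag{2}$$

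The function $m_p\,\widehat{er}$ is closed on $Z(p,x)$. Indeed, if a nonprincipal ultrafilter on $Z(p,x)$ converges to $W$, then $W$ is thick by Lemma 2. The limit of the function along that ultrafilter is at most the idempotent $t\,\widehat{er}(W)$, so it is absorbed by it.

We may therefore replace $\sum$ by $\bigoplus$ in (2), and $Tr(x,-)$ is a closed function on $\beta Y$ by Lemma 4(c).

Let $M$ be a Lawson $K$-module and let $g\colon Y\to M$. Apply the sum rule to $(a,b)\mapsto er(a,b)\,g(b)$ and group the terms by $\beta q(W)$. This gives
$$\bigoplus_{y\in\beta Y}Tr(x,y)\,\widehat g(y)=\lim_{a\to x}\bigoplus_{b\in Y}er(a,b)\,g(b).\tag{3}$$
Take $M=K$ and let $g$ be the indicator of $B$. Together with Lemma 4(b), this yields
$$\bigoplus_{y\in B^\#}Tr(x,y)=\lim_{a\to x}\bigoplus_{b\in B}er(a,b),\qquad Tr(x,y)=\bigwedge_{B\in y}\lim_{a\to x}\bigoplus_{b\in B}er(a,b).\tag{4}$$

**Proposition 5.** $T$ is a weak extension.

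*Proof.* *Graphs.* By (4), $T(f_*)(x,y)$ is $1$ if $f^{-1}(B)\in x$ for all $B\in y$, and is $0$ otherwise. So $T(f_*)=(\beta f)_*$.

*Composition.* Let $r\colon X\rightsquigarrow Y$ and $s\colon Y\rightsquigarrow Y'$, and fix $x\in\beta X$. For $C\subseteq Y'$, put $g_C(b)=\bigoplus_{c\in C}es(b,c)$. We first show that
$$\theta(y,z)=Tr(x,y)\,Ts(y,z)$$
is a closed function on $\beta Y\times\beta Y'$.

Let a nonprincipal ultrafilter $\mathcal U$ converge to $(y,z)$. If its first projection is principal, it is concentrated on $\{y\}\times\beta Y'$. Then $\theta(y,z)$ absorbs $\lim_{\mathcal U}\theta$ because $Ts(y,-)$ is closed.

Otherwise $Tr(x,y)$ absorbs $k=\lim_{(y',z')\to\mathcal U}Tr(x,y')$. By (4), $Ts(y',z')\le\widehat{g_C}(y')$ whenever $C\in z'$. Each $\widehat{g_C}$ is continuous, so
$$\lim_{\mathcal U}Ts\le\bigwedge_{C\in z}\widehat{g_C}(y)=Ts(y,z).$$
Hence $\lim_{\mathcal U}\theta\le k\,Ts(y,z)$, and $\theta(y,z)$ absorbs the latter. Thus $\theta$ is closed.

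It follows that $(Tr\,Ts)(x,z)=\bigoplus_y\theta(y,z)$, and that this is a closed function of $z$. By (4), (3) and (A2), its sum over $C^\#$ is
$$\bigoplus_yTr(x,y)\,\widehat{g_C}(y)=\lim_{a\to x}\bigoplus_b er(a,b)\,g_C(b)=\lim_{a\to x}\bigoplus_{c\in C}e\big((rs)(a,c)\big).$$
The closed function $T(rs)(x,-)$ has the same sums, by (4). So $T(rs)=Tr\,Ts$.

*Multiplication.* Let $\mathfrak X\in\beta\beta X$. The $\mathfrak X$-row of $(TTr)(\mu_Y)_*$ is the closed function $(\mu_Y)_!\,TTr(\mathfrak X,-)$. Since $\mu_Y^{-1}(B^\#)=(B^\#)^\#$, two applications of (4) show that its sum over $B^\#$ is
$$\lim_{x\to\mathfrak X}\bigoplus_{y\in B^\#}Tr(x,y)=\lim_{x\to\mathfrak X}\lim_{a\to x}\bigoplus_{b\in B}er(a,b)=\lim_{a\to\mu_X(\mathfrak X)}\bigoplus_{b\in B}er(a,b).$$
So this row equals $Tr(\mu_X(\mathfrak X),-)$, as required. ∎

By (G1), (4) and (A2), the corresponding law is (1). Its component $\delta_1\colon\beta R\to R$ is $U\mapsto\lim_Ue$. This map determines both $e$ and $\tau$, so distinct admissible pairs give distinct laws.

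## 5. Every law comes from an admissible pair

Let $T$ be an arbitrary weak extension. For $\varphi\colon X\to R$, let $D_\varphi$ be the diagonal matrix with diagonal $\varphi$. For $A\subseteq X$, let $D_A$ be the diagonal matrix of the indicator of $A$.

### Step 1. $T$ is additive and $TD_A=D_{A^\#}$

Zero matrices factor through $\emptyset$, and $\beta\emptyset=\emptyset$, so $T0=0$. Let $j$ and $j'$ be the inclusions of $A$ and of $X\setminus A$. Apply $T$ to $j_*D_A=j_*$ and $j'_*D_A=0$. Since $\beta X=A^\#\sqcup(X\setminus A)^\#$, this determines every row of $TD_A$ and gives $TD_A=D_{A^\#}$.

Let $j_1,j_2\colon X\to X\sqcup X$ be the inclusions, with images $X_1,X_2$, and put $\Delta=(j_1)_*+(j_2)_*$. From $\Delta D_{X_k}=(j_k)_*$ we get $T\Delta=(\beta j_1)_*+(\beta j_2)_*$. Given $r,s\colon X\rightsquigarrow Y$, let $v$ be the matrix with $(j_1)_*v=r$ and $(j_2)_*v=s$. Then $r+s=\Delta v$, so $T(r+s)=Tr+Ts$.

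### Step 2. The endomorphism and the topology

Regard a function $\varphi\colon X\to R$ as a matrix $X\rightsquigarrow1$. Let $\xi\colon\beta R\to R$ be the image under $T$ of the identity function of $R$, so regarded. Every such $\varphi$ is the composite of $\varphi_*$ with that identity function, so $T\varphi=\xi\circ\beta\varphi$.

The matrix $D_\varphi$ commutes with every $D_A$. So $TD_\varphi$ commutes with every $D_{A^\#}$, and it is therefore diagonal. Composing with the graph of $X\to1$ shows that
$$TD_\varphi=D_{T\varphi}.$$
Together with Step 1, this shows that $\varphi\mapsto T\varphi(x)$ is a semiring homomorphism $R^X\to R$ for each $x\in\beta X$. In particular, $e=\xi\circ\eta_R$ is a semiring endomorphism.

The naturality condition in (G1) gives $\xi\circ\beta\xi=\xi\circ\mu_R$. Precomposing with $\eta_{\beta R}$ and with $\beta\eta_R$ gives $e\circ\xi=\xi=\xi\circ\beta e$. Hence $e$ is idempotent, and $\xi$ restricts to a $\beta$-algebra structure on $K=e(R)$. Let $\tau$ be the corresponding compact Hausdorff topology. Then
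$$T\varphi=\widehat{e\varphi}.$$
Ultralimits in $K$ thus preserve addition and multiplication, so $K$ is a topological semiring.

### Step 3. Weights

Let $p\colon E\to I$. Applying $T$ to $D_Ap^*=p^*D_{p^{-1}(A)}$ shows that $T(p^*)(U,W)=0$ unless $U=\beta p(W)$. Put
$$w_p(W)=T(p^*)(\beta p(W),W)\in R.$$
Applying $T$ to $p^*\varphi$, for $\varphi\colon E\to R$, gives
$$\lim_{i\to U}e\Big(\sum_{p(b)=i}\varphi(b)\Big)=\sum_{W\in Z(p,U)}w_p(W)\,\widehat{e\varphi}(W).\tag{5}$$

Let $f\colon J\to I$, and let $q$ and $g$ be the projections of $J\times_IE$ to $J$ and $E$. Then $f_*p^*=q^*g_*$. So whenever $\beta f(V)=\beta p(W)$,
$$w_p(W)=\sum_{W'\in Z(q,V),\ \beta g(W')=W}w_q(W').\tag{6}$$

If $p$ is injective on $B$, with inclusion $j$, then $(p\circ j)_*\,p^*D_B=j_*$. Applying $T$ shows that $w_p(W)=1$ for every thin $W$.

### Step 4. $K$ is summable

For a set $I$, put $\omega_I=\sum_{i\in I}1\in R$. If $I$ is infinite, then $\omega_I+1=\omega_I+\omega_I=\omega_I$.

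Fix an infinite $I$ and a nonprincipal $U\in\beta\mathbb N$, and let $s=\lim_{n\to U}n\in K$. Let $J$ be the set of finite subsets of $I$. The sets $\{F:i\in F\}$ for $i\in I$, together with the sets $\{F:|F|\in A\}$ for $A\in U$, have the finite intersection property. Choose $V\in\beta J$ containing all of them.

Apply (5) to the projection $\{(F,i):i\in F\}\to J$, to $V$, and to $\varphi=1$. The left side is $s$. The partial sections $F\mapsto(F,i)$ give distinct thin points over $V$, one for each $i\in I$. So $s=\omega_I+v$ for some $v\in R$. Therefore $s+\omega_I=s$, and applying $e$ gives $s+e(\omega_I)=s$.

On the other hand, $e(\omega_I)+n=e(\omega_I)$ for all $n$, so $e(\omega_I)+s=e(\omega_I)$. Thus $s=e(\omega_I)$, whatever $U$ and $I$ were chosen. The natural numbers therefore converge in $K$, and their limit $t$ satisfies
$$t=e(\omega_I),\qquad t+\omega_I=t\qquad(I\text{ infinite}).$$
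Lemma 1 now applies to $K$. For infinite $I$ we also get
$$t=t^2=(t+\omega_I)t=(1+\omega_I)t=\omega_It.$$
Since $t+t=t$, we conclude that
$$\omega_It=t\qquad\text{for every nonempty }I.\tag{7}$$

### Step 5. Thick points have weight $t$

Let $W$ be thick for $p\colon E\to I$. Let $J$ be the set of nonempty finite subsets of $E$ that lie in a single fibre of $p$, with its evident map $f\colon J\to I$.

For $B\in W$ and $n\ge1$, the set $J_{B,n}=\{F\in J:F\subseteq B,\ |F|\ge n\}$ is nonempty. Otherwise $B$ would be a finite union of sets on which $p$ is injective, and one of them would belong to $W$. These sets form a filter base, so some $V\in\beta J$ contains all of them. Then $\beta f(V)=\beta p(W)$.

Let $q,g$ be as in (6), and put $P=\{(F,b):b\in F\}\subseteq J\times_IE$. Applying (5) to $q$ and the indicator of $P$ gives
$$t=\lim_{F\to V}|F|=\sum_{W'\in Z(q,V),\ P\in W'}w_q(W').$$
Every $W'$ in this sum has $\beta g(W')=W$, because $P\cap q^{-1}(J_{B,1})\subseteq g^{-1}(B)$. By (6), $w_p(W)=t+v$ for some $v\in R$. Hence $w_p(W)+t=w_p(W)$.

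Next apply (5) to $p$, $U=\beta p(W)$ and $\varphi=1$. The left side is a limit of elements of $\{0,1,2,\dots,t\}$, so $t$ absorbs it. The right side has $w_p(W)$ as a term. So $t=w_p(W)+v'$ for some $v'\in R$. By (7),
$$t=\omega_{\mathbb N}\,w_p(W)+\omega_{\mathbb N}\,v'.$$
As $1+\omega_{\mathbb N}=\omega_{\mathbb N}$, this gives $w_p(W)+t=t$. Therefore $w_p(W)=t$, and we have proved that $w_p=m_p$.

### Step 6. The pair $(e,\tau)$ is admissible

On families in $K$, put $\sigma=e\circ\sum$. This satisfies the standing hypotheses of Proposition 3, and applying $e$ to (5) gives (S). So $K$ is Lawson and $\sigma=\bigoplus$. This proves (A1).

Equation (5) for the map $I\to1$ reads
$$e\Big(\sum_ia_i\Big)=\sum_ie(a_i)+\sum_{W\text{ nonprincipal}}t\lim_{i\to W}e(a_i).\tag{8}$$
The right side depends only on the elements $e(a_i)$. So $e(\sum a_i)=e(\sum e(a_i))=\bigoplus e(a_i)$, which is (A2).

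For (A3), we first show that if $a\in K$ absorbs every member of a nonempty family $(c_k)$ in $K$, then $a+\sum_kc_k=a$ in $R$. Let $u=u(a)$ be as in Lemma 1(d). Then $u+c_k=u$ by maximality. Also $\sum_ku=u$, by (7) and $u=tu$. Hence
$$u+\sum_kc_k=\sum_k(u+c_k)=u,$$
and adding $a$ proves the claim.

Now let $(a_i)$ be a self-absorbing family in $K$. Assign each term of the last sum in (8) to an index $i$ such that $a_i$ absorbs it. Regrouping and using the claim gives $e(\sum a_i)=\sum a_i$. This is (A3).

### Proof of Theorem A

Every $r\colon X\rightsquigarrow Y$ factors as $p^*D_r\,q_*$, where $p,q$ are the projections of $X\times Y$. By Steps 2, 3 and 5,
$$Tr=T(p^*)\,D_{\widehat{er}}\,(\beta q)_*$$
is given by (2). So $T$ is the weak extension constructed from $(e,\tau)$. Together with Section 4, this proves the bijection.

Since $\delta_1\circ\eta_R=e$, the law is normalised exactly when $e=\mathrm{id}$.

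Finally, let $\varphi$ be the constant function $1$ on an infinite set $X$, and let $x\in\beta X$ be nonprincipal. Formula (1) gives $\delta_X(\eta(\varphi))(x)=t$, whereas $S_R\eta_X(\varphi)(x)=0$. Beck's remaining axiom would force $t=0$, and then $1=1+t=t=0$. ∎

## 6. Proof of Theorem B

**Part 1.** Let $X$ have convergence map $\alpha$. The function $\delta_X(\mathbf F)$ is closed on $\beta X$. So the map $h$ of (G2) sends $\mathbf F$ to the closed function $\alpha_!\delta_X(\mathbf F)$.

We have $\alpha^{-1}(a)=\bigcap_NN^\#$, where $N$ runs over the neighbourhoods of $a$. Lemma 4(a) and (4) therefore give
$$h(\mathbf F)(a)=\bigwedge_N\lim_{\varphi\to\mathbf F}\bigoplus_{b\in N}e\varphi(b).$$
Take $\mathbf F$ principal. By Lemma 4(b), the fixed points of $h\circ\eta$ are exactly the closed $K$-valued functions. Now apply (G2).

**Part 2.** The composite monad sends $X$ to $V_K(\beta X)$. A closed function $\psi$ on $\beta X$ gives the finitely additive measure $B\mapsto\bigoplus_{B^\#}\psi$, and it is determined by this measure.

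Conversely, let $\nu$ be a finitely additive measure, with $\nu(\emptyset)=0$. For each finite partition $\pi$ of $X$, choose a point in each block. Let $\varphi_\pi$ give that point the measure of its block, and vanish elsewhere. Then $\bigoplus_B\varphi_\pi=\nu(B)$ whenever $B$ is a union of blocks.

Choose an ultrafilter on the set of partitions that contains the set of refinements of each partition. Let $\mathbf F$ be its image under $\pi\mapsto\varphi_\pi$. By (4), the closed function $\delta_X(\mathbf F)$ has measure $\nu$.

**Part 3.** The sums defining the monad $V_K$ take values in $K$, so by (A2) they may be computed with $\bigoplus$. Thus $V_K$ depends only on the topological semiring $K$. By Lemma 1(b), $(K,\bigoplus)$ is a complete semiring, and $(\mathrm{id},\tau)$ is admissible for it. We may therefore assume that $R=K$ and $e=\mathrm{id}$.

An $S_K$-algebra $M$ is a $K$-semimodule with sums $\sum$ of all families, which can be regrouped and which the action preserves in each variable. Suppose that $M$ also carries a compact Hausdorff topology. By naturality of $\delta$, the condition in (G3) is equivalent to
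$$\lim_{a\to x}\sum_br(a,b)\,g(b)=\sum_yTr(x,y)\,\widehat g(y)\tag{9}$$
for all $r\colon X\rightsquigarrow Y$, $g\colon Y\to M$ and $x\in\beta X$.

Assume (9). The cases $r=\Delta$ and $r=D_\varphi$ say that addition and the action preserve ultralimits. So $M$ is a compact $K$-module. The case $r=p^*$ is (S). By Proposition 3, $M$ is Lawson and its sums are the sums $\bigoplus$.

Conversely, a Lawson module with the sums $\bigoplus$ is an $S_K$-algebra by Lemma 1(b), and it satisfies (9) by (3). Continuous linear maps preserve $\bigoplus$, so the morphisms also agree. ∎

## 7. Consequences and examples

**Proof of Corollary C.** In a quantale $1+1=1$, so $t=1$, and $\le$ is the lattice order. Take $e=\mathrm{id}$. Condition (A1) requires that $Q^{\mathrm{op}}$ be continuous, that $\tau$ be its Lawson topology, and that multiplication be jointly continuous.

These requirements also suffice for (A1), because the Lawson topology of a continuous lattice is compact Hausdorff and makes binary meet continuous [2, Chapter III]. Then (A2) holds by Lemma 1(c), and (A3) is trivial.

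By Lemma 4(b), the closed functions are those with $\varphi(a)=\bigwedge_N\bigvee_{b\in N}\varphi(b)$. These are the upper semicontinuous functions. ∎

For example, $[0,1]$ with a left-continuous t-norm has a normalised law exactly when the t-norm is continuous. The quantale of closed subsets of any compact Hausdorff topological monoid has one, since its multiplication is continuous for the Vietoris topology. The completely distributive quantale of subsets of $(\mathbb Z,+)$ has none: $\{n\}$ and $\{-n\}$ tend to $\emptyset$, while $\{n\}+\{-n\}=\{0\}$.

**Proof of Corollary D.** A semiring endomorphism of either semiring is monotone and fixes the natural numbers. In $[0,\infty]$ it also fixes the nonnegative rationals. So $e=\mathrm{id}$ in both cases, and $t=\infty$ by Lemma 1(a).

The only compact Hausdorff topology on $\mathbb N\cup\{\infty\}$ in which $n\to\infty$ is that of the one-point compactification. Both operations are continuous for it, sums are limits of partial sums, and $tK=\{0,\infty\}$ is finite. So there is exactly one admissible pair. Here $a$ absorbs $c$ if and only if $c=0$ or $a=\infty$, which gives the description of the closed functions.

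In $[0,\infty]$, Lemma 1(a) would force $1/n\to0$. But $t\cdot(1/n)=\infty$ while $t\cdot0=0$, so multiplication cannot be continuous. ∎

The next two examples show that neither the topology nor condition (A3) can be omitted from the classification.

**Example 6 (normalised laws need not be unique).** Let $G$ be a monoid and let $R=G\sqcup\{0,\top\}$. Let $0$ be the zero, and let every sum with at least two nonzero terms equal $\top$. Extend the multiplication of $G$ by $a\top=\top a=\top$ for $a\neq0$. This is a complete semiring.

Every compact Hausdorff monoid topology on $G$, with $0$ and $\top$ added as isolated points, gives an admissible pair with $e=\mathrm{id}$ and $t=\top$. Distinct topologies give distinct normalised laws. For instance, one may transport the topology of the circle group along a discontinuous automorphism. So the uniqueness in [3] and in Corollary C does not extend to all complete semirings.

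**Example 7 ((A3) is independent).** Let $R$ be the frame of ideals of the Boolean algebra $\mathcal P(\mathbb N)$, with intersection as multiplication. Let $e$ send an ideal to the principal ideal generated by its union. Then $K\cong\mathcal P(\mathbb N)$, and (A1) and (A2) hold for the product topology.

The singletons form a self-absorbing family in $K$, since their only cluster point is $\emptyset$. Their join in $R$ is the ideal of finite sets, which is not principal. So (A3) fails.

**Remark 8.** Corollary D shows that $S_{[0,\infty]}$ does not weakly lift to a monad of real-valued measures. In fact, the monad $\mathcal R$ of Radon probability measures is not a weak lifting of *any* monad $S$ on sets.

A weak lifting provides natural maps $|\mathcal RX|\to S|X|\to|\mathcal RX|$, where bars denote underlying sets. The composite
$$|\mathcal RX|\to S|X|\xrightarrow{S\eta}S(\beta|X|)\to|\mathcal R(\beta|X|)|$$
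is then natural in $X$. It would send normalised area on the $2$-sphere to a rotation-invariant finitely additive probability measure on all subsets of the sphere. This contradicts the Hausdorff–Banach–Tarski paradox.
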